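# Hawking emission of heavy vector fields by Kerr black holes: explicit spectrum and Page functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an explicit formula for the Hawking spectrum of a massive vector (Proca) field on a Kerr black hole, summed over all multipoles and polarizations. For every spin $0<a_*<1$, its relative error tends to zero as $M\omega\to\infty$, uniformly in the field mass $\mu$. For heavy fields it therefore describes the whole spectrum, and it gives the mass and spin loss functions with their prefactors. These decay as $e^{-\beta M\mu}$, where $\beta$ is an elementary function of the spin. It lies below the Boltzmann value $1/(MT_H)$ and tends to $2\pi/\sqrt3$ as $a_*\to1$. The emission changes character at $a_*\simeq0.9126$. Below this spin the quanta reach infinity almost at rest. Above it they carry the energy of the circular orbit that corotates with the horizon. Towards extremality, the emission rate of a heavy Proca field tends to $38.6$ times that of a scalar of equal mass.

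## I. Introduction

A black hole radiates every particle species [1], and its evolution is governed by the Page functions, which measure the loss of mass and angular momentum to each field [2]. For primordial black holes one needs these functions for the $W$ and $Z$ bosons and for possible hidden vectors. Such particles can be much heavier than the Hawking temperature, so the dependence on the field mass is essential.

The Proca equation on Kerr was separated by Frolov, Krtouš, Kubizňák and Santos (FKKS) [3], and Dolan recovered all three polarizations from their ansatz [4]. Calzà, Faria, Perez-Gonzalez and Rosa then computed the spectrum and Page functions numerically, with benchmark masses up to $M\mu=2.79$ [5]. They found that rotation delays the suppression of heavy fields, and they describe the emission as Boltzmann-suppressed for $T_H\lesssim|\mu-\Omega_H|$. Since then, Hancock and Witek have studied the lowest modes at $\omega=\mu$ [6]. Yang, Matsumoto, Ge and Zhang have obtained a Seiberg–Witten connection formula and near-extremal greybody factors [7].

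The results of Refs. [6,7] treat one mode at a time. The emission rate also requires the sum over modes, and the dominant multipole grows without bound with the mass. To our knowledge this sum has only been done numerically, and the law by which the emission shuts off has not been determined.

In this work we perform the sum analytically at high frequency. Our main results are the spectrum (26) and the heavy-field Page functions (30)–(32).

Several ideas come from earlier work. Thermal escape over a barrier top was analysed by Affleck [8], and stationary Euclidean orbits were related to black hole emission by Massar and Parentani [9]. Semiclassical tunnelling on Kerr has been applied to scalar bound states [10] and to radiation [11]. Poisson resummation around unstable orbits is familiar from absorption cross sections [12]. Our two angular operators are spin-1 counterparts of those used by Dias and Santos for massive spin 2 [13], and serve here only as tools.

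Section II sets out the separated equations. Section III treats the angular and radial problems, Sec. IV gives the results, and Sec. V concludes. Three appendices contain an operator identity, a tunnelling bound and the estimate of the mode sum. We set $\hbar=c=G=M=1$, so that $a=a_*$, and keep $0<a<1$ fixed. Below, $c$ and $C$ denote positive constants independent of the mode and of $\mu$.

## II. Proca equation and FKKS–Dolan formulation

Let $b=\sqrt{1-a^2}$, $r_\pm=1\pm b$ and $\Delta=(r-r_+)(r-r_-)$. Then

$$
\Omega_H=\frac{a}{2r_+},\qquad T_H=\frac{b}{4\pi r_+},\qquad \gamma\equiv\frac{\Omega_H}{T_H}=\frac{2\pi a}{b}. \tag{1}
$$

For a mode $e^{i(m\phi-\omega t)}$ with $\omega>\mu>0$, we write

$$
p^2=\omega^2-\mu^2,\quad \tilde\omega=\omega-m\Omega_H,\quad x=m-a\omega,\quad K=\omega r^2-ax,\quad z=\cos\theta .
$$

We also use $Q=m\csc\theta-a\omega\sin\theta$, $\mathcal L_n=\partial_\theta+Q+n\cot\theta$ and $\mathcal L_n^\dagger=\partial_\theta-Q+n\cot\theta$. We omit the isolated frequencies with $a\omega\in\mathbb Z$, so that $x\neq0$.

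Let $\zeta=1/\nu$ be the inverse FKKS separation constant. In the Kinnersley tetrad the FKKS potential is [3–5]

$$
\begin{aligned}
A_{l}&=\Theta\,\frac{R'-iKR/\Delta}{\zeta+ir},&
A_{n}&=-\frac{\Delta\Theta}{2(r^2+a^2z^2)}\,\frac{R'+iKR/\Delta}{\zeta-ir},\\
A_{m}&=\frac{RU}{\sqrt2(r+iaz)},&
A_{\bar m}&=\frac{RV}{\sqrt2(r-iaz)} .
\end{aligned}\tag{2}
$$

It solves the Proca equation when the angular functions $\Theta,U,V$ satisfy

$$
\mathcal L_0^\dagger\Theta=(\zeta+az)U,\qquad
\mathcal L_0\Theta=(\zeta-az)V,\qquad
\mathcal L_1U+\mathcal L_1^\dagger V=2(\omega-\mu^2\zeta)\Theta, \tag{3}
$$

and the radial function satisfies

$$
\rho\left(\frac{\Delta R'}{\rho}\right)'+\left[\frac{K^2}{\Delta}-\mu^2r^2-\lambda-\frac{2\zeta K}{\rho}\right]R=0, \tag{4}
$$

$$
\rho=r^2+\zeta^2,\qquad \lambda=\mu^2\zeta^2-\omega\zeta+\frac{ax}{\zeta}. \tag{5}
$$

Eliminating $U$ and $V$ from (3) gives Eq. (11b) of Ref. [4]. Equation (4) is Eq. (11a) of that paper, in the form used in Ref. [6].

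For the solution that is ingoing at the horizon, let $R_{\rm in}$ and $R_{\rm out}$ be the wave amplitudes at infinity. The greybody factor is $\Gamma=1-|R_{\rm out}/R_{\rm in}|^2$, and the spectrum of a real field is [1,5]

$$
\frac{d^2N}{dt\,d\omega}=\frac1{2\pi}\sum_{m,\zeta}\mathfrak n,\qquad
\mathfrak n=\frac{\Gamma}{e^{\tilde\omega/T_H}-1}. \tag{6}
$$

Integrating over $\omega$ with weights $1$, $\omega$ and $m/a$ gives the particle rate $\dot N$ and the Page functions $f$ and $g$.

## III. Analytical method

### A. Angular eigenvalues

#### 1. Completeness and lower bounds

To bound the full sum (6) we must account for every mode. Put $\Psi=(U,\sqrt2\mu\Theta,V)^T$. The system (3) becomes $\mathcal A\Psi=\zeta\Psi$, with

$$
\mathcal A=\frac1{\sqrt2\mu}\begin{pmatrix}0&\mathcal L_0^\dagger&0\\-\mathcal L_1&0&-\mathcal L_1^\dagger\\0&\mathcal L_0&0\end{pmatrix}
+\operatorname{diag}\left(-az,\frac{\omega}{\mu^2},az\right). \tag{7}
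$$

This operator is symmetric in the measure $\sin\theta\,d\theta$. We also define

$$
\mathcal K=x^2+\mathcal W-a^2p^2z^2+2a\left(\omega z\,\mathsf H+\mu\sin\theta\,\mathsf X\right), \tag{8}
$$

where $\mathsf H=\operatorname{diag}(1,0,-1)$ and

$$
\mathcal W=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\frac{(mz+\mathsf H)^2}{\sin^2\theta},\qquad
\mathsf X=\frac1{\sqrt2}\begin{pmatrix}0&-1&0\\-1&0&1\\0&1&0\end{pmatrix}.
$$

The eigenfunctions of $\mathcal W$ are spin-weighted spherical harmonics. Its eigenvalues are $l(l+1)-m^2$ with $l\ge|m|$, each occurring at most three times. Appendix A proves that

$$
\mathcal K\mathcal A=\mathcal A\mathcal K=\mu^2\mathcal A^3-\omega\mathcal A^2+ax . \tag{9}
$$

Since $\mathcal K-\mathcal W$ is smooth, bounded and Hermitian, $\mathcal K$ has a complete set of finite-dimensional eigenspaces of smooth functions. By (9), $\mathcal A$ can be diagonalized in each of them, and its eigenvalues there are real and nonzero. The regular solutions of (3) thus provide an orthonormal basis, and $\lambda$ in (5) is the eigenvalue of $\mathcal K$.

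For a wave with $R'\simeq\pm ipR$ at large $r$, Eq. (2) gives $(A_t,A_r)\simeq(\pm p,-\omega)\Theta R/r$. The amplitudes along the three unit polarization vectors are therefore $\Psi R/(\sqrt2r)$, for incoming and outgoing waves alike. Hence the FKKS modes diagonalize the reflection operator, and (6) misses no channel.

The last term of (8) has norm at most $2\omega$. In addition, $\mathcal W\ge m^2z^2/2-1$, which gives $a^2p^2z^2\le\frac89(\mathcal W+1)$ for $m\ge3\omega/2$. Therefore

$$
\begin{aligned}
\mathcal K&\ge x^2+\mathcal W-\omega^2-2\omega&&\text{for all }m,\\
\mathcal K&\ge x^2+\tfrac19\mathcal W-2\omega-1&&\text{for }m\ge 3\omega/2 .
\end{aligned}\tag{10}
$$

#### 2. High-frequency limit

Let $\omega\to\infty$ with $3/2\le m/\omega\le C$. To obtain uniform statements, it suffices to consider sequences along which $m/\omega$ and $\mu/\omega$ converge.

By (10), a normalized state with $\langle\mathcal K\rangle-x^2=O(\omega)$ has $\langle\mathcal W\rangle=O(\omega)$. It follows that

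$$
\|\partial_\theta\Psi\|=O(\omega^{1/2}),\qquad \|\cot\theta\,\Psi\|=O(\omega^{-1/2}).
$$

Set $\varpi=\sqrt{m^2-a^2p^2}$ and $z=\xi/\sqrt\varpi$. These bounds make the rescaled states precompact in $L^2(d\xi)$. The quadratic form of $(\mathcal K-x^2)/\varpi$ tends locally to that of $-\partial_\xi^2+\xi^2+2(a\mu/\varpi)\mathsf X$. The min–max principle then gives convergence of the low eigenvalues and eigenspaces, as in the usual harmonic approximation [14]:

$$
\lambda=x^2+(2n+1)\varpi+2aS\mu+o(\omega). \tag{11}
$$

Here $n=0,1,\dots$, and $S=-1,0,1$ is the eigenvalue of $\mathsf X$. For the same modes and any fixed $r>0$,

$$
\frac{\zeta}{r^2+\zeta^2}=\frac{S\mu x}{\mu^2r^2+x^2}+o(1). \tag{12}
$$

To prove (12), suppose first that $\mu/\omega$ has a nonzero limit. The two norm bounds give $\|(\mu\mathcal A-x\mathsf X)\Psi\|=O(\omega^{1/2})$. Each joint eigenvector then lies asymptotically in one eigenspace of $\mathsf X$, and $\zeta=Sx/\mu+o(1)$. This is the usual polarization labelling, in which $S=-1$ has $\nu<0$ and $S=0$ has large $\nu$.

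If instead $\mu/\omega\to0$, Eq. (5) with $\lambda\ge c\omega^2$ forces $\min(|\zeta|,|\zeta|^{-1})\to0$. Both sides of (12) then vanish in the limit.

As a check, Dolan's exact root $\nu=-\omega/x$ at $\omega=\mu$ [4] gives $\lambda=x^2+m-2a\mu$. This is (11) for $n=0$ and $S=-1$, with no remainder.

### B. Solutions of the radial part

With $F=R/\sqrt\rho$ and $dy=dr/\Delta$, Eq. (4) becomes

$$
F_{yy}+\mathcal VF=0,\qquad \mathcal V=K^2-\Delta(\mu^2r^2+\lambda+w), \tag{13}
$$

$$
w=\frac{2\zeta K}{\rho}-\frac{(r\Delta)'}{\rho}+\frac{3r^2\Delta}{\rho^2},\qquad
|r^k\partial_r^kw|\le C_k\left(\omega r+\frac{|x|}{r}+1\right). \tag{14}
$$

The bound holds for all real $\zeta$, because $2|\zeta|/\rho\le1/r$.

Let $K_+=K(r_+)=2r_+\tilde\omega$, and normalize $F\simeq e^{-iK_+y}$ at the horizon. Conservation of $\operatorname{Im}(\bar FF_y)$ gives

$$
p\left(|R_{\rm in}|^2-|R_{\rm out}|^2\right)=K_+,\qquad
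\mathfrak n=\frac{K_+}{e^{2\pi K_+/b}-1}\,\frac1{p|R_{\rm in}|^2}. \tag{15}
$$

#### 1. Unstable circular orbits

For the modes (11), the leading part of $\mathcal V$ is the equatorial geodesic potential

$$
\mathcal R=K^2-\Delta(\mu^2r^2+x^2)=r\left(p^2r^3+2\mu^2r^2-\varpi^2r+2x^2\right). \tag{16}
$$

For each $E=\omega/\mu\ge1$ there is one unstable prograde circular orbit, of radius $r_0=v^{-2}$. Its specific energy, specific angular momentum and angular velocity are [15]

$$
E=\frac{1-2v^2+av^3}{k_s},\qquad
\ell=\frac{1-2av^3+a^2v^4}{vk_s},\qquad
\Omega=\frac{dE}{d\ell}=\frac{v^3}{1+av^3}. \tag{17}
$$

Here and below,

$$
\begin{aligned}
k_s^2&=1-3v^2+2av^3,\\
k_\theta^2&=1-4av^3+3a^2v^4,\\
k_r^2&=6v^2-1-8av^3+3a^2v^4 .
\end{aligned}\tag{18}
$$

In units of $\Omega$, $k_s$ is the rotation rate of a gyroscope relative to the orbital frame [16], $k_\theta$ is the vertical frequency, and $k_r$ is the Lyapunov exponent.

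The family runs from the marginally bound orbit ($E=1$) to the photon orbit ($\mu/\omega\to0$). We include both endpoints, so the family is compact. At $E=1$, with $\epsilon=\sqrt{1-a}$,

$$
v=\frac1{1+\epsilon},\qquad \ell=2(1+\epsilon),\qquad k_s=\frac{k_r}{\sqrt2}=\frac{k_\theta}2=\frac{\epsilon}{1+\epsilon}.
$$

Put $m_c=\mu\ell$ and $\Upsilon=\mu/(vk_s)$, both of order $\omega$. At $m=m_c$ the potential factorizes as $\mathcal R=r(r-r_0)^2(p^2r+2x^2/r_0^2)$. Substitution at $r=r_0$ gives

$$
x=(1-av)\Upsilon,\quad K=v\Delta\Upsilon,\quad \varpi=k_\theta\Upsilon,\quad
\tfrac12\mathcal R''=k_r^2\Upsilon^2,\quad \partial_m\mathcal R=-2\Delta\Upsilon. \tag{19}
$$

We will need the inequalities $2\omega<m_c<\omega/\Omega_H$. The first holds at $E=1$, and $\ell/E$ increases with $E$ because $E-\Omega\ell=k_s/(1+av^3)>0$. For the second, $\mathcal R>0$ on $[r_+,r_0)$, so $K$ cannot vanish there and $K_+>0$.

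#### 2. Competition between tunnelling and the thermal factor

Raising $m$ by one unit increases the thermal factor by $e^\gamma$, but for $m>m_c$ a barrier $r_a<r<r_b$ opens in $\mathcal R$. The combined exponent is

$$
\Phi(m)=I(m)+\frac{\max(\tilde\omega,0)}{T_H},\qquad
I(m)=2\int_{r_a}^{r_b}\frac{\sqrt{-\mathcal R}}{\Delta}\,dr . \tag{20}
$$

The key fact is that the barrier always wins. Let $r_n$ be the negative zero of $\mathcal R$, with $r_n=-\infty$ if $p=0$. Then, for $m>m_c$,

$$
\frac{d\Phi}{dm}=\mathcal J\equiv2\int_{r_n}^0\frac{r(mr-2x)}{\Delta\sqrt{-\mathcal R}}\,dr>0 . \tag{21}
$$

Positivity is immediate, since $m,x>0$ and $r<0$ in the integral. To prove the equality, write $-\partial_m\mathcal R=2G$, with $G=aK+x\Delta=r(mr-2x)$. Choose $\sqrt{\mathcal R}$ positive for $r>r_b$, with cuts on $[r_n,0]$ and $[r_a,r_b]$. On this branch $\sqrt{\mathcal R}=-|K|$ at $r_\pm$.

The function $G/(\Delta\sqrt{\mathcal R})$ decays at least as fast as $|r|^{-3/2}$. Its counterclockwise integrals around the two cuts are $-i\mathcal J$ and $i\,dI/dm$. Its residues at $r_\pm$ are $\mp a\operatorname{sgn}K(r_\pm)/(2b)$.

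Now $K(r_-)=2r_-\omega-am<0$, because $r_-<a$ and $m>2\omega$. Cauchy's theorem therefore gives $dI/dm=\mathcal J+\gamma$ for $\tilde\omega>0$ and $dI/dm=\mathcal J$ for $\tilde\omega<0$. Both cases yield (21). The action $I$ is continuous at $\tilde\omega=0$ and increasing, so the barrier never closes and the argument applies to every $m>m_c$.

#### 3. Transmission coefficients

By (21), the important modes lie near the barrier top. We call *core modes* those with $|m-m_c|<\eta\omega$ and $\lambda-x^2<\eta'\omega^2$, for small fixed $\eta\ll\eta'$.

We use the standard two-turning-point formula [17]. Suppose that $\mathcal V/\omega^2$ ranges over a compact family of real analytic functions on an interval, positive at its ends, with a single nondegenerate minimum close to zero. As $\omega\to\infty$, the transmission probability between WKB waves at the two ends is uniformly

$$
\Gamma=\frac{1+o(1)}{1+e^{\mathcal I}},\qquad \mathcal I=2\int\sqrt{-\mathcal V}\,dy . \tag{22}
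$$

The integral joins the two turning points, and is continued to negative values when they are complex.

For core modes this applies on a fixed interval around $r_0$. Outside it, the WKB error is controlled by $\int|\mathcal V^{-1/4}\partial_y^2\mathcal V^{-1/4}|\,dy$ [18]. Towards the horizon, $\mathcal V\ge c\omega^2$ and its $y$ derivatives are $O(\omega^2\Delta)$. Towards infinity, $\mathcal V\ge c(p^2r^4+\omega^2r^3)$ and the integral is bounded by $C\int dr/\sqrt{\mathcal V}$. Both errors are $O(1/\omega)$, even as $p\to0$. Thus (22) is the full greybody factor.

Define $d=m-m_c$ and $\tau=[\lambda-x^2+w(r_0)]/(2\Upsilon)$. By (19), the leading form of the potential near the top is

$$
\mathcal V\simeq k_r^2\Upsilon^2(r-r_0)^2-2\Delta\Upsilon(d+\tau).
$$

Taylor expansion of the action gives

$$
\mathcal I=\frac{2\pi}{k_r}(d+\tau)+O\!\left(\frac{1+d^2+\tau^2}{\omega}\right). \tag{23}
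$$

The same expansion gives $dI/dm\to2\pi/k_r$ as $m\to m_c$. Comparison with (21) shows that, throughout the compact family of orbits,

$$
\gamma<2\pi/k_r . \tag{24}
$$

Finally, for bounded $d$ and fixed $n$, we insert (11) and (12) into $\tau$. We have $\mu^2r_0^2+x^2=K^2/\Delta$ on the orbit, so the spin terms add up to $2S\mu(a+x\Delta/K)=2Sk_s\Upsilon$. Hence

$$
\Gamma_{nmS}=\frac{1+o(1)}{1+\exp\left\{\dfrac{2\pi}{k_r}\left[m-m_c+\left(n+\tfrac12\right)k_\theta+Sk_s\right]\right\}} . \tag{25}
$$

## IV. Results

### A. Hawking spectrum

Appendix C shows that the modes outside the core are negligible, and that (25) may be inserted term by term in (6). For core modes the thermal factor is asymptotically $e^{-(\omega-m_c\Omega_H)/T_H}e^{\gamma d}$.

We sum over $m$ with the Poisson formula, using

$$
\int_{-\infty}^{\infty}\frac{e^{s\xi}\,d\xi}{1+e^{2\pi\xi/k_r}}=\frac{k_r}{2\sin(k_rs/2)},\qquad 0<\operatorname{Re}s<\frac{2\pi}{k_r}.
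$$

The required values are $s=\gamma_j\equiv\gamma+2\pi ij$ with $j\in\mathbb Z$, and (24) ensures convergence. The sum over $n$ is geometric. We obtain our first main result: **as $\omega\to\infty$, uniformly for $0<\mu<\omega$,**

$$
\boxed{\;\frac{d^2N}{dt\,d\omega}=\frac{1+o(1)}{2\pi}\,e^{-(\omega-m_c\Omega_H)/T_H}\sum_{j\in\mathbb Z}e^{2\pi ijm_c}\,\mathcal Z(\gamma_j)\;} \tag{26}
$$

where

$$
\mathcal Z(s)=\frac{k_r\,[1+2\cosh(k_ss)]}{4\sin(k_rs/2)\,\sinh(k_\theta s/2)} . \tag{27}
$$

All quantities refer to the orbit with $E=\omega/\mu$. The terms decay as $e^{-\pi k_r|j|}$, and those with $j\ne0$ describe the ripples produced by successive values of $m$. The series resums positive terms and is bounded above and below by positive constants.

For bounded $E$, the contribution of polarization $S$ follows on replacing $1+2\cosh(k_ss)$ by $e^{-Sk_ss}$. The derivation also covers a minimally coupled real scalar, for which $w=\mathsf H=\mathsf X=0$ and that factor is replaced by $1$.

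### B. Page functions

When $\mu\to\infty$, Eq. (26) holds on the whole range $\omega>\mu$. Its exponent is $\mu\varphi(E)/T_H$, with $\varphi=E-\Omega_H\ell$. From (17) we have $dE/dv=vk_r^2/k_s^3$, and so

$$
\varphi'=1-\frac{\Omega_H}{\Omega},\qquad \varphi''=\frac{3\Omega_Hk_s^3}{v^5k_r^2}>0 . \tag{28}
$$

Since also $\varphi\ge cE$, there is a unique minimum $E_*$ on $[1,\infty)$. At the marginally bound orbit,

$$
\varphi'(1)=\frac{\epsilon}{2r_+}\left[2\sqrt{2-\epsilon^2}-3+2\epsilon^2+2\epsilon^3+\epsilon^4\right]. \tag{29}
$$

The bracket increases with $\epsilon$ and has one zero, at $\epsilon\simeq0.2956$. This defines the critical spin $a_c\simeq0.9126$.

For $a\le a_c$ the minimum is at $E_*=1$. For $a>a_c$ it is at the orbit with $\Omega=\Omega_H$, which has $v^3=a/r_+^2$ and $\varphi=r_+k_s/2$. Evaluating $\beta=\varphi(E_*)/T_H$ gives

$$
\boxed{\;\beta(a)=\begin{cases}
4\pi\left[1+\dfrac{\sqrt{1-a}-a}{\sqrt{1+a}}\right], & a\le a_c,\\[3mm]
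\dfrac{2\pi r_+}{\sqrt{1-a^2}}\sqrt{r_+^2+2a^2-3(ar_+)^{2/3}}, & a\ge a_c .
\end{cases}\;} \tag{30}
$$

We now integrate (26) by Laplace's method.

- For $a<a_c$, the integral is concentrated at $\omega-\mu=O(1)$, where $m_c=\mu\ell_*+(\omega-\mu)/\Omega+o(1)$. Every $j$ contributes.
- For $a>a_c$, it is a Gaussian of variance $\mu T_H/\varphi''$ in $\omega$. The terms with $j\ne0$ oscillate on a scale of order one, and drop out by the Riemann–Lebesgue lemma.

In both cases the weights $\omega$ and $m$ may be replaced by $\mu E_*$ and $\mu\ell_*$. This gives our second main result: **as $\mu\to\infty$, with relative errors tending to zero,**

$$
\dot N\simeq\mathcal C\,e^{-\beta\mu},\qquad
f\simeq\mu E_*\,\mathcal C\,e^{-\beta\mu},\qquad
g\simeq\frac{\mu\ell_*}{a}\,\mathcal C\,e^{-\beta\mu}. \tag{31}
$$

The prefactor, evaluated on the minimizing orbit, is

$$
\mathcal C=\begin{cases}
\displaystyle\frac1{2\pi}\sum_{j\in\mathbb Z}\frac{e^{2\pi ij\mu\ell_*}\,\mathcal Z(\gamma_j)}{1/T_H-\gamma_j/\Omega}, & a<a_c,\\[4mm]
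\displaystyle k_r\,\mathcal Z(\gamma)\sqrt{\frac{\mu v^5}{6\pi\gamma k_s^3}}, & a>a_c .
\end{cases} \tag{32}
$$

At $a=a_c$ only half of the Gaussian contributes, and $\mathcal C$ is half of the second expression. The prefactor is thus periodic in $\mu$ below the critical spin and grows as $\sqrt\mu$ above it. The spin-down function $h=g/f-2$ tends to $\ell_*/(aE_*)-2$.

### C. Polarizations and comparison with earlier work

For $a\ge a_c$ the limiting rates stand in the ratios

$$
\dot N_{S=-1}:\dot N_{S=0}:\dot N_{S=+1}:\dot N_{\rm scalar}=e^{\gamma k_s}:1:e^{-\gamma k_s}:1 . \tag{33}
$$

For $a<a_c$ the same ratios hold for the prefactors averaged over one period in $\mu$. The table evaluates these closed forms.

| $a_*$ | $1/(MT_H)$ | $\beta$ | $E_*$ | $h$ | Proca/scalar |
|---|---|---|---|---|---|
| 0.3 | 25.7 | 18.5 | 1 | 10.2 | 3.87 |
| 0.6 | 28.3 | 12.9 | 1 | 3.44 | 7.37 |
| 0.9 | 41.4 | 7.24 | 1 | 0.92 | 23.6 |
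| 0.99 | 102 | 4.61 | 1.090 | 0.23 | 34.3 |
| 0.999 | 294 | 3.92 | 1.133 | 0.07 | 37.3 |
| $\to1$ | $\infty$ | $2\pi/\sqrt3$ | $2/\sqrt3$ | 0 | 38.6 |

The last row follows from $k_s=b/\sqrt3+O(b^2)$ and $v=1-2b/3+O(b^2)$. Three consequences bear on the findings of Ref. [5].

First, the suppression is not of the form $e^{-(\mu-\Omega_H)/T_H}$. For every $0<a<1$ we have $\beta<1/T_H$, so that expression underestimates the heavy-field rate by an exponentially large factor. At $a=0.99$ its exponent is too large by a factor of 22. The mechanism is the chemical potential $m\Omega_H$ identified in Ref. [5], acting at $m\simeq\mu\ell_*$.

Second, the dominant modes have $\tilde\omega\simeq\beta\mu T_H>0$. At fixed $a<1$, superradiant modes supply only an exponentially small fraction of the heavy-field emission.

Third, the polarization that behaves as a free scalar at large mass is the odd vector mode $S=0$. The scalar-type mode $S=+1$ is weaker by $e^{-\gamma k_s}$. Reference [5] found its deficit relative to a scalar to reach about $62\%$ at $M\mu=0.5$, and $77\%$ at $M\mu=1$ with $a\simeq0.85$. At that spin, Eq. (33) gives a limiting averaged deficit of $94\%$.

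Equation (30) also passes two checks. As $a\to0$ it gives the Schwarzschild value $8\pi$. Its first branch, continued to $a=1$, gives $2\pi(2-\sqrt2)\simeq3.68$, the known exponent of the heavy-scalar superradiant instability [10]. Bound states require $\omega<\mu$, whereas emitted quanta can reach the smaller exponent $2\pi/\sqrt3\simeq3.63$.

## V. Conclusions

We have summed the Proca Hawking spectrum of a Kerr black hole analytically at high frequency, for every field mass. For heavy fields this determines the exponent and prefactor of both Page functions, the polarization content and the energy of the emitted quanta. The emission is governed by the marginally bound orbit below $a_c\simeq0.9126$, and by the corotating orbit above it. In the second regime the speed of the quanta at infinity tends to half the speed of light as $a\to1$.

The results are asymptotic at fixed $0<a<1$, and the limits $a\to0$ and $a\to1$ are taken after $\mu\to\infty$. We have not computed the size of the corrections or compared with a numerical integration. At $M\omega\lesssim1$ the methods of Refs. [5,7] remain necessary. As in Ref. [5], we treat a free test field and count only the radiation reaching infinity.

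## Appendix A: The operator identity

Start from (3), and let $Y=\frac12(\mathcal L_1U-\mathcal L_1^\dagger V)$ and $D=\csc\theta\,\partial_\theta\sin\theta\,\partial_\theta$. We have

$$
\mathcal L_1\mathcal L_0^\dagger=D-Q^2+2a\omega z,\qquad \mathcal L_1^\dagger\mathcal L_0=D-Q^2-2a\omega z .
$$

Apply $\mathcal L_1$ and $\mathcal L_1^\dagger$ to the first two equations of (3), respectively. The difference and sum of the results are

$$
\zeta Y=az(\omega+\mu^2\zeta)\Theta+\tfrac a2\sin\theta\,(U+V), \tag{A1}
$$

$$
(D-Q^2)\Theta=\zeta(\omega-\mu^2\zeta)\Theta+azY-\tfrac a2\sin\theta\,(U-V). \tag{A2}
$$

The same two equations give $az(U+V)=-2Q\Theta-\zeta(U-V)$. Note also that $Q\sin\theta-a\omega z^2=x$. Write $\Pi(\zeta)=\mu^2\zeta^3-\omega\zeta^2+ax$. Multiplying (A2) by $\zeta$ and inserting (A1) yields

$$
\zeta\left[(-D+Q^2+a^2\mu^2z^2)\Theta-a\sin\theta\,(U-V)\right]=\Pi(\zeta)\Theta . \tag{A3}
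$$

Next apply $\zeta\mathcal L_0^\dagger$ to $\mathcal L_1U=Y+(\omega-\mu^2\zeta)\Theta$. Use (A1) together with

$$
\mathcal L_0^\dagger[\sin\theta\,(U+V)]=2\sin\theta\,[(\omega-\mu^2\zeta)\Theta-QU].
$$

The result is

$$
\zeta\left[(-\mathcal L_0^\dagger\mathcal L_1+2a\omega z+a^2\mu^2z^2)U-2a\mu^2\sin\theta\,\Theta\right]=\Pi(\zeta)U . \tag{A4}
$$

The equation for $V$ follows from the symmetry $\theta\to\pi-\theta$, $U\leftrightarrow-V$. Together these are the three rows of $\zeta\mathcal K\Psi=\Pi(\zeta)\Psi$.

Every step applied to (3) a differential operator polynomial in $\zeta$. Hence $\zeta\mathcal K-\Pi(\zeta)=\mathcal M(\zeta)(\mathcal A-\zeta)$ identically, for some operator polynomial $\mathcal M$. Multiply the coefficient of $\zeta^k$ on the right by $\mathcal A^k$ and sum over $k$. The right side telescopes to zero, so $\mathcal K\mathcal A=\Pi(\mathcal A)$. Taking formal adjoints completes (9).

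## Appendix B: A tunnelling bound for all modes

Let $\Lambda^2=\max(\omega^2,\lambda)$, with $\omega$ large. By (10), $|x|\le C\Lambda$. Fix $\delta>0$, and suppose that $\mathcal V\le-\delta\Lambda^2$ on an interval $[r',r'']\subset[r_++\delta,1/\delta]$ of length at least $\delta$. We prove that

$$
0\le\mathfrak n\le\exp\left[-\frac{\max(\tilde\omega,0)}{T_H}-2\int_{r'}^{r''}\frac{\sqrt{-\mathcal V}}{\Delta}\,dr+C_\delta\sqrt\Lambda\right]. \tag{B1}
$$

**There is only one barrier.** Put $P=p^2r^2+2\omega^2r$ and write $\mathcal V/\Delta=P-\lambda+B$. By (14), for $r\ge3$ and $k\le2$,

$$
|r^k\partial_r^kB|\le C\left(\omega^2+\omega|x|+x^2/r^2+\omega r\right). \tag{B2}
$$

Choose a large constant $r_1$, and then a large constant $C_0$.

Suppose first that $\lambda>C_0\omega^2$. For $r\ge r_1$, both $|B|$ and $|rB'|$ are at most $(P+\lambda)/10$. At any zero of $\mathcal V$ in this range, $P\ge\frac9{20}(P+\lambda)$, and so $r(\mathcal V/\Delta)'\ge P-|rB'|>0$. On $[r_+,r_1]$ we have $\mathcal V'\le-b\lambda$, and

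$$
\mathcal V\le-\tfrac12\lambda\Delta\quad\text{on }[r_1,2r_1]. \tag{B3}
$$

Thus $\mathcal V$ is negative on exactly one interval.

If instead $\lambda\le C_0\omega^2$, then $\mathcal V'''\ge24p^2r+12\mu^2-C\omega>0$. So $\mathcal V$ has at most three zeros on $[r_+,\infty)$, counted with multiplicity. Since $\mathcal V(r_+)\ge0$ and $\mathcal V\to+\infty$, two barriers would require four.

**The allowed regions cost only powers of $\Lambda$.** Where $\mathcal V\ge0$, the quantity $\mathcal E=|F_y|^2+(\mathcal V+1)|F|^2$ obeys

$$
|\partial_y\ln\mathcal E|\le1+|\partial_y\ln(\mathcal V+1)| .
$$

The range $r_++\Lambda^{-5}\le r\le\Lambda^2$ has $y$ length $O(\ln\Lambda)$, and on it $|\mathcal V|\le\Lambda^C$. The function $\mathcal V$ is rational of bounded degree, so it has a bounded number of monotone pieces. Hence $\mathcal E$ changes by at most a factor $\Lambda^C$ across each allowed part of this range.

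For $r\ge\Lambda^2$, Eq. (B2) gives $\mathcal V=\Delta P\,[1+O(1/\omega)]$, with corresponding bounds on two derivatives. The WKB error there is small [18], so at $r=\Lambda^2$,

$$
\mathcal E\le\Lambda^Cp\left(|R_{\rm in}|^2+|R_{\rm out}|^2\right). \tag{B4}
$$

**The solution grows in the barrier.** Write $F=e^{-iK_+y}\chi$, with $\chi\to1$ at the horizon. Then

$$
\chi_y=\int_{-\infty}^ye^{2iK_+(y-y')}(K_+^2-\mathcal V)\,\chi\,dy'. \tag{B5}
$$

Iteration shows that $\chi-1$ and $\chi_y$ are $O(\Lambda^2(r-r_+))$ for $r-r_+\le\Lambda^{-3}$. Inside the barrier, $u=|F|$ is convex and satisfies $u_{yy}\ge|\mathcal V|u$. We claim that $u\ge\Lambda^{-C}$ and $u_y\ge0$ at $y_1=y(r')+\Lambda^{-1/2}$.

If $|K_+|\ge1/\Lambda$, the barrier begins beyond $r_++\Lambda^{-5}$, and $|F|,|F_y|\le\Lambda^C$ at its inner edge. While $u$ decreases, so does $|F_y|$, because $\partial_y|F_y|^2=|\mathcal V|\,\partial_yu^2$. The flux bound $u|F_y|\ge|K_+|$ and convexity then give $u\ge\Lambda^{-C}$ throughout the barrier. If $u_y(y_1)$ were negative, we would have $\Lambda^C\ge u(r')\ge u(y_1)\cosh\sqrt{\delta\Lambda}$, which is impossible for large $\Lambda$.

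If $|K_+|<1/\Lambda$, then $x=\omega r_+^2/a+o(1)$, and (10) gives $\lambda\ge c\Lambda^2$. Near the horizon, $K_+^2-\mathcal V$ is then positive and comparable to $\Lambda^2(r-r_+)$. At $r=r_++\Lambda^{-3}$ we have $\mathcal V<0$, and (B5) gives $u=1+o(1)$ and $u_y>0$. Convexity proves the claim in this case too.

Divide $[y_1,y(r'')]$ into pieces of length about $\Lambda^{-1/2}$. On a piece of length $\sigma$, the function $u$ grows by at least $\frac12\exp(\sigma\min\sqrt{-\mathcal V})$. Relative to the integral of $\sqrt{-\mathcal V}$, each piece loses only $O(1)$ in the exponent. Therefore

$$
u(r'')\ge\exp\left[\int_{r'}^{r''}\frac{\sqrt{-\mathcal V}}{\Delta}\,dr-C_\delta\sqrt\Lambda\right].
$$

The function $u$ keeps growing up to the outer edge of the barrier. Equation (B4) then bounds $p(|R_{\rm in}|^2+|R_{\rm out}|^2)$ from below by $\Lambda^{-C}u(r'')^2$. Since $K_+=O(\Lambda)$, the two relations (15) give (B1).

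## Appendix C: Control of the mode sum

Let $\Phi_c=(\omega-m_c\Omega_H)/T_H$, so that $c\omega\le\Phi_c\le\omega/T_H$. By (10), for $\Lambda\ge\omega$ there are $O(\Lambda^2)$ modes with $\lambda\le\Lambda^2$, counting all $m$.

For $\lambda>C_0\omega^2$, Eqs. (B1) and (B3) give $\mathfrak n\le e^{-\sqrt\lambda/2}$. If $C_0$ is large, these modes contribute at most $e^{-\Phi_c-\omega}$ in total.

Only $O(\omega^2)$ modes remain. Those outside the core fall into three classes, in each of which $\mathfrak n\le e^{-\Phi_c-c\omega}$.

1. If $m\le m_c-\eta\omega$, then $0<\Gamma\le1$ and $\tilde\omega/T_H\ge\Phi_c+\gamma\eta\omega$.

2. If $m\ge m_c+\eta\omega$, Eqs. (10) and (14) give $\mathcal V\le\mathcal R+O(\omega)$ on bounded intervals. Along any sequence with convergent $m/\omega$ and $\mu/\omega$, apply (B1) to intervals that exhaust the limiting barrier. This gives $\mathfrak n\le e^{-\Phi(m)+o(\omega)}$. By (21) and compactness, $\Phi(m)\ge\Phi_c+c\omega$.

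3. If $|m-m_c|<\eta\omega$ and $\lambda-x^2\ge\eta'\omega^2$, then $\mathcal V\le-c\eta'\omega^2$ on a fixed interval around $r_0$. For $\eta$ small enough relative to $\eta'$, the integral in (B1) outweighs the possible thermal gain $\gamma\eta\omega$.

It remains to dominate the core terms. At fixed $m$, group the ordered eigenvalues in threes, with index $n'=0,1,\dots$. By (10) and min–max, $\tau\ge cn'-C$. By (22),

$$
e^{\Phi_c}\mathfrak n\le Ce^{\gamma d}\min(1,e^{-\mathcal I})\le Ce^{\gamma d-\vartheta\mathcal I}\qquad\text{for any }0\le\vartheta\le1 .
$$

In the core, the remainder in (23) is at most $C\eta'(|d|+|\tau|)+C$. Take $\vartheta=1$ for $d\ge0$ and $\vartheta=\gamma k_r/(4\pi)$ for $d<0$. For small $\eta'$, the strict inequality (24) gives

$$
e^{\Phi_c}\mathfrak n\le Ce^{-c(|d|+n')}.
$$

This bound is summable uniformly in $\omega$ and $\mu$. Dominated convergence therefore justifies inserting (25) in (6) and extending the sums to all $m$ and $n$. The same estimates allow the weight $m$ needed for $g$ to be replaced by $m_c$.

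## References

[1] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[2] D. N. Page, Phys. Rev. D **14**, 3260 (1976).

[3] V. P. Frolov, P. Krtouš, D. Kubizňák and J. E. Santos, Phys. Rev. Lett. **120**, 231103 (2018).

[4] S. R. Dolan, Phys. Rev. D **98**, 104006 (2018), arXiv:1806.01604.

[5] M. Calzà, M. Faria, Y. F. Perez-Gonzalez and J. G. Rosa, arXiv:2607.18395.

[6] F. Hancock and H. Witek, arXiv:2608.00307.

[7] P. Yang, M. Matsumoto, X.-H. Ge and K. Zhang, arXiv:2612.37255 and arXiv:2612.04341.

[8] I. Affleck, Phys. Rev. Lett. **46**, 388 (1981).

[9] S. Massar and R. Parentani, arXiv:gr-qc/9701015.

[10] T. J. M. Zouros and D. M. Eardley, Ann. Phys. **118**, 139 (1979); A. Arvanitaki and S. Dubovsky, Phys. Rev. D **83**, 044026 (2011).

[11] I. B. Khriplovich and R. V. Korkin, J. Exp. Theor. Phys. **94**, 453 (2002); C. K. Dumlu, arXiv:1710.07644.

[12] Y. Décanini, G. Esposito-Farèse and A. Folacci, Phys. Rev. D **83**, 044032 (2011).

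[13] O. J. C. Dias and J. E. Santos, arXiv:2610.40780.

[14] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[15] J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. **178**, 347 (1972).

[16] W. Rindler and V. Perlick, Gen. Relativ. Gravit. **22**, 1067 (1990).

[17] E. C. Kemble, Phys. Rev. **48**, 549 (1935); F. W. J. Olver, Phil. Trans. R. Soc. A **278**, 137 (1975); T. Ramond, Commun. Math. Phys. **177**, 221 (1996).

[18] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.
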